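\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\rank{\operatorname{rank}}
\newcommand{\proj}[1]{{\mathbb P}^{#1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}
\title[Stick Figures in Even Liaison Classes]{Stick Figures in Even Liaison Classes}
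\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every graded module of finite length over the polynomial ring in four variables is, up to a shift, the Hartshorne-Rao module of a stick figure in $\proj{3}$. Thus every even liaison class of space curves contains a stick figure. It follows that Zeuthen's problem, whose answer is negative in general, has a positive answer up to basic double linkage: after suitable basic double links, any curve lies in an irreducible family with constant cohomology which also contains a stick figure and whose general member is smooth. Our curves come from liftings of monomial ideals in two variables, where the entries of the lifting matrix are adapted to a presentation of the module.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction} \label{intro}

Let $C$ be a curve in $\proj{3}$ over an algebraically closed field $K$, and let
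\[
M(C) = \bigoplus_{t \in {\mathbb Z}} H^1(\proj{3}, \cI_C(t))
\]
be its Hartshorne-Rao module. Rao \cite{rao1} proved that this module, taken up to a shift, determines the even liaison class of $C$. He also proved that every graded module of finite length arises in this way from a smooth curve. It is natural to ask what other kinds of curves are present in every class. Of particular interest are the {\em stick figures}, the reduced unions of lines in which no point lies on more than two of the lines.

The interest in these curves goes back to Zeuthen's problem, which asks whether every smooth curve in $\proj{3}$ specializes to a stick figure. For arithmetically Cohen-Macaulay curves, i.e.\ for the module zero, the positive answer is due to Gaeta \cite{gaeta}. Bolondi and Migliore \cite{BM} used liaison to treat arithmetically Buchsbaum curves, whose modules are annihilated by all linear forms. The general answer is negative, as Hartshorne showed in \cite{hart-zeuthen}.

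The liaison approach starts with one stick figure in a given class and produces others by basic double links. It therefore raises a question which is not decided by Hartshorne's counterexamples: {\em does every even liaison class contain a stick figure?} For a Buchsbaum class one can start with pairs of skew lines and apply the liaison addition of Schwartau \cite{schwartau}, since the module is a direct sum of shifted copies of $K$. For a module such as $K[X_0,\dots,X_3]/(f_1,\dots,f_4)$, where the $f_i$ are general forms of large degree, there is no such starting point. Rao's curves are degeneracy loci of general maps of vector bundles, and there is no reason for them to break into lines. As far as we know the question has remained open, even if one allows arbitrary reduced unions of lines.

The purpose of this paper is to answer it affirmatively, in any characteristic.

\begin{theorem} \label{intro-thm}
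Let $M$ be a graded $K[X_0,\dots,X_3]$-module of finite length. For every sufficiently large integer $h$ there is a stick figure $S \subset \proj{3}$ with $M(S) \cong M(-h)$. In particular, every even liaison class of curves in $\proj{3}$ contains a stick figure.
\end{theorem}

Our starting point is the lifting of monomial ideals, in the form given by Migliore and Nagel \cite{MN} following Hartshorne \cite{hart} and Geramita, Gregory and Roberts \cite{GGR}. There one replaces each power of a variable by the product of the initial entries in a row of a matrix of linear forms. With general entries, an Artinian monomial ideal yields an arithmetically Cohen-Macaulay stick figure. The Cohen-Macaulay property, however, holds for very special entries as well (these are the ``pseudo-liftings'' of \cite{MN}). We use this freedom to store a presentation matrix of $M$ in the lifting matrix. Each generator of $M$ is represented by one general lifting, and all the relations together by one special lifting.

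In section 2 we show that the union of these curves has the required module, provided that the rows of the lifting matrix satisfy certain congruences. In section 3 we solve the congruences by products of linear forms, and we put the factors in as general a position as the congruences permit. The tool is an alternating product over the vertices of a cube of linear forms. It is modeled on finite differences and on the ``switching components'' of discrete tomography (cf.\ \cite{lorentz}). The resulting union of lines is not yet a stick figure, but in section 4 we show that one link removes all of its bad points.

In section 5 we return to Zeuthen's problem. We prove that any curve, after basic double links, lies in an irreducible family with constant cohomology that contains both a stick figure and smooth connected curves (Theorem \ref{stable-zeuthen}). So the even liaison class is never, by itself, an obstruction to specializing to a stick figure.


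\section{Liftings and the Hartshorne-Rao Module} \label{liftings}

Let $R = K[X_0,\dots,X_3]$, with irrelevant ideal $\fm$. A {\em curve} is a locally Cohen-Macaulay subscheme of $\proj{3}$ of pure dimension one. Note that $M(C) \cong H^2_\fm(I_C)$. We use the same letter for a linear form and for its plane, and we call planes {\em independent} if their linear forms are linearly independent. If $C$ and $S$ are linked by surfaces of degrees $f$ and $g$, then
\begin{equation} \label{link-dual}
M(S) \cong M(C)^\vee(4-f-g),
\end{equation}
where $(-)^\vee$ denotes the graded $K$-dual. For this and the other basic facts about liaison we refer to \cite{migliore}.

We first recall the liftings that we need. Let $A_1,\dots,A_s,B_1,\dots,B_s$ be products of linear forms, of positive degrees $\alpha_i$ and $\beta_i$. Consider the lifting matrix whose first row lists the factors of $A_1,\dots,A_s$ and whose second row lists those of $B_s,\dots,B_1$. It turns the monomial $x_1^{\alpha_1+\dots+\alpha_i} x_2^{\beta_{i+1}+\dots+\beta_s}$ into
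\[
g_i = A_1 \cdots A_i \, B_{i+1} \cdots B_s \qquad (0 \leq i \leq s).
\]
The next lemma is a special case of the results on pseudo-liftings in \cite{MN}. We include the short proof.

\begin{lemma} \label{lift-lemma}
Assume that the linear factors of $g_0 g_s$ define distinct planes, no three of which contain a common line. Then $(g_0,\dots,g_s)$ is the saturated ideal of the arithmetically Cohen-Macaulay union of lines
\[
X = \bigcup_{i \leq j} V(A_i,B_j).
\]
\end{lemma}

\begin{proof}
Up to sign, the $g_i$ are the maximal minors of the bidiagonal matrix of the relations $B_i g_i = A_i g_{i-1}$. Since $g_0$ and $g_s$ are coprime, the ideal is Cohen-Macaulay of codimension two by the Hilbert-Burch theorem. It contains the reduced complete intersection $(g_0,g_s)$, so it is the ideal of a union of some of the lines of the latter. On the line cut out by a factor of $A_i$ and a factor of $B_j$, the form $g_l$ vanishes if and only if $l \geq i$ or $l < j$. This holds for all $l$ exactly when $i \leq j$.
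\end{proof}

Now let $M \neq 0$ be a graded $R$-module of finite length. Let $a$ and $b$ be the least and the greatest degree in which $M$ is non-zero. We need a presentation of a special shape, which is far from minimal.

\begin{lemma} \label{presentation}
There is a homogeneous surjection $E = \bigoplus_{k=1}^r R(-a_k) \rightarrow M$, with $a \leq a_k \leq b$, whose kernel $N$ has homogeneous generators
\[
n_i = (n_{i,1},\dots,n_{i,r}), \qquad 0 \leq i \leq s, \quad s \geq 1,
\]
with the following properties.
\begin{itemize}
\item[(i)] The sets $\Sigma_i = \{ k \mid n_{i,k} \neq 0 \}$ satisfy $\{1,\dots,r\} = \Sigma_0 \supseteq \Sigma_1 \supseteq \dots \supseteq \Sigma_s \neq \emptyset$.
\item[(ii)] Each non-zero $n_{i,k}$ is a constant or a product of linear forms, and no two of the linear factors occurring in these entries are proportional.
\end{itemize}
\end{lemma}

\begin{proof}
For each $e$ with $M_e \neq 0$, take as generators a basis of $M_e$ together with the negative of the sum of this basis. Let $z_e \in N_e$ be the relation saying that the sum of the generators of degree $e$ is zero, and put $z_e = 0$ if $M_e = 0$. Since $E$ is generated in degrees $\leq b$ and $N_e = E_e$ for $e > b$, the module $N$ is generated in degrees $a \leq e \leq b+1$.

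For such an $e$, the projection
\[
N_e \longrightarrow \bigoplus_{a_k < e} R_{e-a_k}
\]
is surjective with kernel $K z_e$. Consider the elements of $N_e$ whose entries with $a_k < e$ are products of linear forms (possibly zero). They are parametrized by these linear forms and by a multiple of $z_e$, so they form an irreducible family, and they span $N_e$. Hence $\dim N_e$ general members of the family form a basis of $N_e$. In a general member the linear factors are general, and the non-zero entries are exactly those with $a_k \leq e$. We collect these bases for $a \leq e \leq b+1$ and list their elements in order of decreasing degree.
\end{proof}

Fix such a presentation and an integer $m \geq \max\{2, b-a+1\}$. For $1 \leq k \leq r$ let $U_k$ and $W_k$ be products of $m$ general linear forms, and put
\[
Y_k = V(U_k,W_k), \qquad Y = Y_1 \cup \dots \cup Y_r.
\]
Thus $Y_k$ is a general lifting of $(x_1^m,x_2^m)$. Let $\cH_0$ be the set of the planes dividing some $U_k$ or $W_k$. The generality that we shall use is the following.

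\begin{quotation}
{\em Any four planes of $\cH_0$ are independent. Consider the planes of $\cH_0$ together with the linear factors of the $n_{i,k}$. A point on a line $y$ of $Y$ lies on at most one of these, apart from the two planes which define $y$.}
\end{quotation}
In particular, the $Y_k$ are pairwise disjoint stick figures, every line of $Y_k$ contains a node of $Y_k$, and the non-zero $n_{i,k}$ do not vanish at any node.

\begin{proposition} \label{module}
Let $A_i$, $B_i$ and $X$ be as in Lemma \ref{lift-lemma}. Assume that no $B_i$ vanishes on a line of $Y$, and that for $1 \leq i \leq s$ we have
\begin{itemize}
\item[(a)] $U_k$ divides $A_i$ for all $k \in \Sigma_{i-1} \setminus \Sigma_i$, and
\item[(b)] $A_i \, n_{i-1,k} \equiv B_i \, n_{i,k} \pmod{I_{Y_k}}$ for all $k \in \Sigma_i$.
\end{itemize}
Then the curve $C = X \cup Y$ satisfies $M(C) \cong M(-h)$, where $h = \deg g_0 - \deg n_0$.
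\end{proposition}

\begin{proof}
Let $P = \bigoplus_k (R/I_{Y_k})(-a_k)$ and let $\bar N$ be the image of $N$ in $P$. Since $m > b-a$, each $I_{Y_k}$ annihilates $M$, and so $P/\bar N \cong M$. The module $P$ has depth two, which gives
\[
H^1_\fm(\bar N) \cong H^0_\fm(M) = M.
\]

We claim that $g_i \, n_0 = g_0 \, n_i$ in $P$ for all $i$. If $k \notin \Sigma_i$ then $U_k$ divides $g_i$ by (a), so the $k$-th components of both sides are zero. If $k \in \Sigma_i$ and $i \geq 1$, then by induction on $i$ and (b) we have, modulo $I_{Y_k}$,
\[
B_i \, g_i \, n_{0,k} = A_i \, g_{i-1} \, n_{0,k} \equiv A_i \, g_0 \, n_{i-1,k} \equiv B_i \, g_0 \, n_{i,k}.
\]
As $B_i$ is not a zero divisor on $R/I_{Y_k}$, the claim follows.

Now consider the map $I_X \rightarrow P$ sending $g$ to $g\,n_0$. Its kernel is $I_X \cap I_Y = I_C$, because $n_{0,k}$ is not a zero divisor on $R/I_{Y_k}$. By the claim its image is $g_0 \bar N$, and $g_0$ is not a zero divisor on $P$. We obtain an exact sequence
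\[
0 \rightarrow I_C \rightarrow I_X \rightarrow \bar N(-h) \rightarrow 0.
\]
Since $X$ is arithmetically Cohen-Macaulay, $H^1_\fm(I_X) = H^2_\fm(I_X) = 0$. Therefore
\[
H^2_\fm(I_C) \cong H^1_\fm(\bar N)(-h) \cong M(-h). \qedhere
\]
\end{proof}

\begin{example}
The argument is already visible for $M = K$ if we simplify the choices. Let $Y$ be the line $V(X_0,X_1)$, so that $P = K[X_2,X_3]$, and take the relations $n_0 = X_2$ and $n_1 = X_3$. Condition (b) is solved by $A_1 = X_3$ and $B_1 = X_2$. Then $C$ is a pair of skew lines, as expected.

The difficulty begins when there are several generators. The same quotient $A_i/B_i$ must then restrict to unrelated functions on the different $Y_k$, while $A_i$ and $B_i$ remain products of linear forms.
\end{example}


\section{Products of Linear Forms on a Stick Figure} \label{products}

In this section $Z$ is a non-empty union of some of the $Y_k$, and $\cL$ is the set of its lines. We say that an identity between quotients of forms holds {\em on $Z$} if it holds after restriction to each line of $Z$.

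\begin{definition}
A linear form is {\em admissible} if it does not vanish at any node of $Z$.
\end{definition}

An admissible form $\lambda$ has exactly one zero $\lambda \cap y$ on each $y \in \cL$, and these points are distinct for distinct lines.

Let $J \subseteq \cL$, and for each $y \in J$ choose a linear form $\pi_y$ vanishing on $y$. The forms
\[
\lambda_\sigma = \lambda + \sum_{y \in \sigma} \pi_y \qquad (\sigma \subseteq J)
\]
are the vertices of a {\em cube} based at $\lambda$. For $y \in J \setminus \sigma$, the vertices $\lambda_\sigma$ and $\lambda_{\sigma \cup \{y\}}$ agree on $y$. So if all the vertices are admissible, then
\begin{equation} \label{cube}
\lambda = \prod_{\emptyset \neq \sigma \subseteq J} \lambda_\sigma^{(-1)^{|\sigma|+1}} \qquad \hbox{on every line of } J.
\end{equation}
For instance, on two lines $y$ and $z$ we have $\lambda = (\lambda+\pi_y)(\lambda+\pi_z)/(\lambda+\pi_y+\pi_z)$. Our first use of cubes is to separate the components $Y_k$ from each other.

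\begin{lemma} \label{generation}
Let $d$ be an integer. For each $Y_k \subseteq Z$ let $\varphi_k$ be a non-zero constant times a quotient of products of admissible forms, of degree $d$. Then there is a single quotient of products of admissible forms which equals $\varphi_k$ on $Y_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the product, over $y \in \cL$, of the multiplicative groups of non-zero quotients of forms on $y$. Let $\Gamma \subset \Phi$ be the subgroup generated by the admissible forms. We write $\Phi/\Gamma$ additively. Fix $Y_k \subseteq Z$. For an admissible form $\lambda$, let $\psi(\lambda) \in \Phi/\Gamma$ be the class of the element which is $\lambda$ on $Y_k$ and $1$ on the other components.

It is enough to show that $\psi(\lambda) = \psi(\mu)$ for all admissible $\lambda$ and $\mu$. Indeed, after dividing by the $d$-th power of an admissible form, the given element of $\Phi$ is a product of elements which are of the form $\lambda/\mu$ on one $Y_k$ and $1$ on the others. (Constants are included by taking $\lambda = c\mu$.) If $Z = Y_k$ there is nothing to prove, so assume $Z \neq Y_k$.

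We work in the group ring ${\mathbb Z}[R_1]$ of the additive group of linear forms, with basis $\{T^\nu\}$. Extend $\psi$ additively to it, putting $\psi(T^\nu) = 0$ if $\nu$ is not admissible. Consider an element
\begin{equation} \label{difference}
D = T^{\nu} \prod_j (1 - T^{\nu_j})
\end{equation}
such that all the forms $\nu + \sum_{j \in \sigma} \nu_j$ are admissible. Then $\psi(D) = 0$ in each of the following cases.
\begin{itemize}
\item[(1)] On each line of $Y_k$, one of the $\nu_j$ vanishes.
\item[(2)] On each line of $Z \setminus Y_k$, one of the $\nu_j$ vanishes.
\end{itemize}
In the first case the alternating product of the vertices is $1$ on $Y_k$. In the second case it is $1$ on $Z \setminus Y_k$, so $\psi(D)$ is the class of this product taken on all of $Z$, which lies in $\Gamma$.

Let $n$ be the number of pairs $(y,z)$ of lines with $y \subset Y_k$ and $z \subset Z \setminus Y_k$. Choose general scalars $t_0,\dots,t_n$. By telescoping we have
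\begin{equation} \label{telescope}
\prod_{j=0}^n (1-T^{t_j\mu}) - \prod_{j=0}^n (1-T^{t_j\lambda}) = \sum_{i=0}^n D_i,
\end{equation}
where
\[
D_i = (T^{t_i\lambda} - T^{t_i\mu}) \prod_{j<i} (1-T^{t_j\mu}) \prod_{j>i} (1-T^{t_j\lambda}).
\]
For $\sigma \neq \emptyset$ the scalar $t_\sigma = \sum_{j \in \sigma} t_j$ is non-zero, and $\psi(t_\sigma\mu) - \psi(t_\sigma\lambda) = \psi(\mu) - \psi(\lambda)$. Hence $\psi$ maps the left-hand side of (\ref{telescope}) to
\[
\sum_{\sigma \neq \emptyset} (-1)^{|\sigma|} \left( \psi(\mu) - \psi(\lambda) \right) = \psi(\lambda) - \psi(\mu).
\]

It remains to see that $\psi(D_i) = 0$. Match the $n$ indices $j \neq i$ with the $n$ pairs $(y,z)$. The lines of a pair are skew, so every linear form $\nu$ is uniquely a sum $\nu' + \nu''$ with $\nu'$ vanishing on $y$ and $\nu''$ vanishing on $z$. In the $j$-th factor of $D_i$, where $\nu$ is $\lambda$ or $\mu$, we substitute
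\[
1 - T^{t_j\nu} = (1 - T^{t_j\nu'}) + T^{t_j\nu'}(1 - T^{t_j\nu''}).
\]
This writes $D_i$ as a sum of $2^n$ elements of the form (\ref{difference}), one for each way of selecting a line from every pair. Each vertex of these elements is $t_i\lambda$ or $t_i\mu$ plus a sum $\sum_{j \neq i} t_j \xi_j$, where the $\xi_j$ come from a finite set of forms independent of the scalars. As $\lambda$ and $\mu$ are admissible and the scalars are general, all vertices are admissible.

Finally, fix a selection. If every line of $Y_k$ is selected from some pair, we are in case (1). If some $y \subset Y_k$ is never selected, then $z$ is selected from each pair $(y,z)$, and we are in case (2). Thus $\psi(D_i) = 0$.
\end{proof}

The planes produced by this proof are in very special position. Our second use of cubes is to move them.

\begin{lemma} \label{general-cube}
Let $\lambda$ and $\mu$ be admissible, let $J \subseteq \cL$, and let finitely many points, lines and planes be given. Choose the $\pi_y$, $y \in J$, generally, and use the same $\pi_y$ for the cubes based at $\lambda$ and at $\mu$. Then the following hold for non-empty subsets $\sigma,\tau,\rho$ of $J$.
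\begin{itemize}
\item[(a)] The form $\lambda_\sigma$ vanishes at a given point $x$ only if $\sigma = \{y\}$ and $x = \lambda \cap y$ for some $y \in J$. In particular, all the vertices are admissible.
\item[(b)] If $\sigma \neq \tau$, then $\lambda_\sigma$ and $\mu_\tau$ have a common zero on a given line $L$ only if $L \in J$ and the symmetric difference of $\sigma$ and $\tau$ is $\{L\}$.
\item[(c)] If $\sigma,\tau,\rho$ are distinct and $H$ is a given plane different from the plane $\lambda$, then $\lambda_\sigma,\lambda_\tau,\lambda_\rho,H$ are independent.
\end{itemize}
\end{lemma}

\begin{proof}
These are finitely many open conditions on a vector space, so it suffices to satisfy them one at a time.

For (a), if $x \notin y$ for some $y \in \sigma$, we can choose $\pi_y$ so that $\lambda_\sigma(x) \neq 0$. Otherwise $\lambda_\sigma(x) = \lambda(x)$. If this is zero then $x$ is not a node, so $\sigma$ consists of one line.

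For (b), suppose that the symmetric difference contains a line $y \neq L$. By symmetry we may assume $y \in \tau \setminus \sigma$. By (a) we can choose the $\pi_z$, $z \in \sigma$, so that $\lambda_\sigma$ vanishes neither identically on $L$ nor at the point $L \cap y$, if there is such a point. Here we use that $\lambda \cap z$ does not lie on $y$. Then $\lambda_\sigma$ has a single zero $x$ on $L$, and $x \notin y$. So $\pi_y$ can be chosen with $\mu_\tau(x) \neq 0$.

For (c), there are two lines $y,z \in J$ such that $\sigma,\tau,\rho$ have distinct intersections with $\{y,z\}$. If we set the other forms $\pi_w$ equal to zero, then $\lambda_\sigma,\lambda_\tau,\lambda_\rho$ span the same space as $\lambda,\pi_y,\pi_z$. Take a point $x$ of the plane $\lambda$ which lies neither on $H$ nor on the line joining $\lambda \cap y$ and $\lambda \cap z$. Let $\pi_y$ and $\pi_z$ be the planes joining $x$ to $y$ and to $z$. Then $\lambda$, $\pi_y$ and $\pi_z$ meet only at $x$, which is not on $H$.
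\end{proof}

By taking a point outside $Z$ on a given plane, we see from (a) that the $\lambda_\sigma$ with $\sigma \neq \emptyset$ are different from that plane. In the same way they contain no given line.

\begin{proposition} \label{position}
Let $\cH \supseteq \cH_0$ be a finite set of planes, any three of which are independent. Let $\Xi$ be a finite set containing all points that lie on three planes of $\cH$. Let $\varphi = (\varphi_k)$ be as in Lemma \ref{generation}, and assume that its zeros and poles on $Z$ are simple and belong to $\Xi$.

Then there are products $A$ and $B$ of linear forms, of positive degree, such that $A/B = \varphi$ on $Z$ and such that the set $\cH'$ of their factors has the following properties.
\begin{itemize}
\item[(i)] The factors of $AB$ define distinct planes, none of them in $\cH$, and any three planes of $\cH \cup \cH'$ are independent.
\item[(ii)] A zero (resp.\ pole) of $\varphi$ on $Z$ lies on exactly one plane of $\cH'$, which divides $A$ (resp.\ $B$). The other points of $\Xi$ lie on no plane of $\cH'$.
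\item[(iii)] Let $x \notin \Xi$ lie on at least four planes of $\cH \cup \cH'$. Then either all of these planes belong to $\cH'$, or there are exactly four of them: the two planes defining a line of $Z$, a factor of $A$ and a factor of $B$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{generation} we can write $\varphi$, on $Z$, as a constant times a quotient of products of admissible forms. We think of this as a list of forms, each belonging to the numerator or to the denominator. After replacing each form by the right-hand side of (\ref{cube}), for a general cube with $J = \cL$, we may assume that no plane of the list is in $\cH$. All the cubes used below preserve this property.

\medskip

{\em Step 1: the zeros on $Z$.} Let $\Xi'$ be the union of $\Xi$ and the set of zeros on $Z$ of the forms in the present list. We keep $\Xi'$ fixed and modify the list, preserving the following condition, which clearly holds at the start.
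\begin{itemize}
\item[$(*)$] A point of $Z \setminus \Xi'$ lies either on no form of the list, or on exactly one form of the numerator and exactly one form of the denominator.
\end{itemize}

Suppose that a point of $Z \cap \Xi'$ lies on a form $\lambda$ of the numerator and on a form $\mu$ of the denominator. Rescaling $\mu$, we may assume that $\lambda = \mu$ on the line of $Z$ through this point. If $\lambda = \mu$ we cancel the two forms. Otherwise let $J$ be the set of lines of $Z$ not contained in the plane $\lambda - \mu$, choose general $\pi_y$ for $y \in J$, and replace $\lambda/\mu$ by
\[
\prod_{\emptyset \neq \sigma \subseteq J} (\lambda_\sigma/\mu_\sigma)^{(-1)^{|\sigma|+1}}.
\]
The two expressions agree on the lines of $J$ by (\ref{cube}), and both are $1$ on the other lines of $Z$.

We examine the effect on a line $y$. If $y \in J$, then $\lambda_{\{y\}}$ and $\mu_{\{y\}}$ take the places of $\lambda$ and $\mu$, with the same zeros on $y$. The other new forms fall into pairs $\{\lambda_\sigma, \lambda_{\sigma \cup \{y\}}\}$ and $\{\mu_\sigma, \mu_{\sigma \cup \{y\}}\}$, where $\emptyset \neq \sigma \subseteq J \setminus \{y\}$. If $y \notin J$, then $\lambda$ and $\mu$ disappear from their common zero on $y$, and the new forms fall into pairs $\{\lambda_\sigma,\mu_\sigma\}$.

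In both cases each pair has one member in the numerator and one in the denominator, and its members have a common zero on $y$. By Lemma \ref{general-cube} (a), this zero is neither in $\Xi'$ nor on a form of the previous list. Pairs belonging to different sets $\sigma$ have different zeros on $y$, by part (b) of the lemma. For $y \in J$, a common zero of $\lambda_\sigma$ and $\mu_\sigma$ on $y$ would be the fixed point $(\lambda-\mu) \cap y$, which is excluded by (a).

Thus $(*)$ is preserved, and the number of incidences between forms of the list and points of $Z \cap \Xi'$ drops. After finitely many such steps, no point of $Z \cap \Xi'$ lies on both the numerator and the denominator. Since the zeros and poles of $\varphi$ are simple, we then have
\begin{itemize}
\item[$(**)$] A zero (resp.\ pole) of $\varphi$ lies on exactly one form of the list, which is in the numerator (resp.\ denominator). The other points of $Z \cap \Xi'$ lie on no form of the list.
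\end{itemize}
By inserting one general linear form into both the numerator and the denominator, we may also assume that the list is not empty.

\medskip

{\em Step 2: the remaining incidences.} We now replace the forms $\lambda$ of the list, one after the other, by the right-hand side of (\ref{cube}) for a general cube with $J = \cL$. Let $A/B$ be the result, with the constant absorbed in $A$. At each stage, call a plane {\em old} if it is in $\cH$ or is a new factor from an earlier cube. We apply Lemma \ref{general-cube} with the following given objects:
\begin{itemize}
\item the old planes and the lines in which two of them meet;
\item the points of $\Xi$, the points lying on three old planes, and the zeros on $Z$ of all the forms in the list obtained in Step 1.
\end{itemize}
We also require the new factors to be different from all planes of that list. This ensures that the base $\lambda$ of a cube is never an old plane.

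A new factor contains no given line, and three new factors of one cube are independent together with any old plane. This proves (i). By Lemma \ref{general-cube} (a), the planes of $\cH'$ through a zero $\lambda \cap y$ of the list are in bijection with the forms of the list that vanish there. The form $\lambda$ corresponds to $\lambda_{\{y\}}$, which lies on the same side of the quotient. No plane of $\cH'$ passes through any other point of $\Xi$. So (ii) follows from $(**)$.

For (iii), note that at most two planes of $\cH$ pass through $x$. Consider the last cube which contributes a plane through $x$. If no plane that is old at this stage passes through $x$, we are done. Otherwise the cube contributes at most two planes through $x$, by Lemma \ref{general-cube} (c).

If it contributes two, then $x$ lies on a given line $L$. By Lemma \ref{general-cube} (b), $L$ is a line of $Z$ and the two planes are of the form $\lambda_\sigma$ and $\lambda_{\sigma \cup \{L\}}$. One of these divides $A$ and the other divides $B$. By (a), a given point lies on at most one new factor of the cube. So $x$ is not a given point, and the only old planes through $x$ are the two that define $L$.

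If it contributes one, then $x$ lies on three old planes and is a given point. By (a) we have $x = \lambda \cap y$ for some $y \in \cL$. Since $x \notin \Xi$, it is not a zero or a pole of $\varphi$, so $x \notin \Xi'$ by $(**)$. Now $(*)$ and the bijection above show that $x$ lies on exactly one factor of $A$ and one factor of $B$. The only planes of $\cH$ through $x$ are the two that define $y$.
\end{proof}


\section{Stick Figures with Prescribed Module} \label{stick}

We can now choose the lifting matrix. We keep the notation of section 2.

\begin{theorem} \label{main}
Every graded $R$-module of finite length is isomorphic to a shift of the Hartshorne-Rao module of a stick figure.
\end{theorem}

\begin{proof}
A line has module zero. So it is enough to realize a shift of $M^\vee$, for an arbitrary $M \neq 0$ as in section 2.

Let $\Xi_0$ be the finite set of points of $Y$ which lie on a third plane of $\cH_0$ or on a linear factor of some $n_{i,k}$. We construct $A_i$, $B_i$ and sets of planes $\cH_i$ successively for $i = 1,\dots,s$. Put
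\[
Z_i = \bigcup_{k \in \Sigma_i} Y_k, \qquad U^{(i)} = \prod_{k \in \Sigma_{i-1} \setminus \Sigma_i} U_k,
\]
and define $\varphi^{(i)}$ on $Z_i$ by
\[
\varphi^{(i)}_k = \frac{n_{i,k}}{n_{i-1,k} \, U^{(i)}} \qquad (k \in \Sigma_i).
\]
The degree of $\varphi^{(i)}_k$ is $\deg n_i - \deg n_{i-1} - \deg U^{(i)}$, which does not depend on $k$. By the generality assumption of section 2, its linear factors are admissible for $Z_i$, and its zeros and poles on $Y_k$ are simple and lie in $\Xi_0$.

Let $\Xi_i$ be the union of $\Xi_0$ and the set of points on three planes of $\cH_{i-1}$. We apply Proposition \ref{position} to $Z_i$, $\cH_{i-1}$, $\Xi_i$ and $\varphi^{(i)}$. It gives forms $A$ and $B$, whose set of factors we denote by $\cH_i'$. Put
\[
A_i = U^{(i)} A, \qquad B_i = B, \qquad \cH_i = \cH_{i-1} \cup \cH_i'.
\]

Any three planes of $\cH_s$ are independent. Hence Lemma \ref{lift-lemma} applies, and no $B_i$ vanishes on a line of $Y$. Conditions (a) and (b) of Proposition \ref{module} hold by construction. So the curve
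\[
C = \bigcup_{i \leq j} V(A_i,B_j) \ \cup \ \bigcup_k V(U_k,W_k)
\]
has a shift of $M$ as its module. Let
\[
F = \prod_{i=1}^s A_i \cdot \prod_{k \in \Sigma_s} U_k, \qquad G = \prod_{j=1}^s B_j \cdot \prod_{k=1}^r W_k.
\]
Each plane of $\cH_s$ occurs exactly once in $FG$. Thus $V(F,G)$ is a reduced complete intersection, and it contains $C$. The residual curve $S$ is the union of the lines of $V(F,G)$ which are not in $C$. It is non-empty since it contains $V(A_1,W_1)$. By (\ref{link-dual}), $M(S)$ is a shift of $M^\vee$.

It remains to show that no point $x$ lies on three lines of $S$. The number of lines of $V(F,G)$ through $x$ is the number of factors of $F$ vanishing at $x$ times the number of factors of $G$ vanishing at $x$. So we may assume that $x$ lies on at least four planes of $\cH_s$. These are not all in $\cH_0$. Let $i$ be the largest index such that a plane of $\cH_i'$ passes through $x$.

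Suppose first that $x \notin \Xi_i$, so that Proposition \ref{position} (iii) applies. If all the planes through $x$ are in $\cH_i'$, then all the lines of $V(F,G)$ through $x$ lie in $V(A_i,B_i) \subset C$, and $x \notin S$. Otherwise the planes through $x$ are the two that define a line of $Y$, a factor of $A_i$ and a factor of $B_i$.

Suppose next that $x \in \Xi_i$. By Proposition \ref{position} (ii), $x$ is a zero or a pole of $\varphi^{(i)}$ on a line $y \subset Y_k$, and in particular $x \in \Xi_0$. Hence, for every $j$, part (ii) also determines the planes of $\cH_j'$ through $x$. By our generality assumption there are two cases.
\begin{itemize}
\item The point $x$ is a zero of an entry $n_{j,k}$. Then only $\varphi^{(j)}$ can have a zero at $x$, and only $\varphi^{(j+1)}$ can have a pole there. Since $x$ lies on at least four planes, both occur. The planes through $x$ are the two that define $y$, a factor of $A_j$ and a factor of $B_{j+1}$.
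\item The point $x$ lies on a factor of $U^{(i)}$. Then $\varphi^{(i)}$ has a pole at $x$, and no other $\varphi^{(j)}$ has a zero or a pole there. The planes through $x$ are the two that define $y$, this factor of $A_i$, and a factor of $B_i$.
\end{itemize}

So whenever such a point $x$ is on $S$, it lies on exactly two factors of $F$ and two factors of $G$. Of the four resulting lines, one is in $Y$, and another is in some $V(A_j,B_l)$ with $j \leq l$. Both of these belong to $C$, and at most two lines remain for $S$.
\end{proof}

Recall the following construction from \cite{LR}. If $F \in I_C$ and $B$ are coprime forms of positive degrees $f$ and $e$, then $B \cdot I_C + (F)$ is the saturated ideal of a curve $C'$, called a {\em basic double link} of $C$. There is an exact sequence
\begin{equation} \label{bdl}
0 \rightarrow \cO(-f-e) \rightarrow \cI_C(-e) \oplus \cO(-f) \rightarrow \cI_{C'} \rightarrow 0,
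\end{equation}
and $M(C') \cong M(C)(-e)$. The next observation is in the spirit of \cite{BM}.

\begin{lemma} \label{bdl-stick}
Let $S$ be a stick figure. For any $f \geq \deg S$ and $e \geq 1$ there is a basic double link of $S$, by forms of degrees $f$ and $e$, which is a stick figure.
\end{lemma}

\begin{proof}
Let $F$ be the product of one general plane through each line of $S$ and $f - \deg S$ further general planes. Each line of $S$ lies in exactly one factor of $F$, and no three factors contain a common line. Let $B$ be a product of $e$ general planes. The basic double link is $S \cup V(F,B)$.

A point on exactly one factor of $B$ lies on at most two factors of $F$. If it also lies on $S$, then it is on just one line of $S$ and one factor of $F$. A point on two factors of $B$ is not on $S$ and lies on at most one factor of $F$. A point on three factors of $B$ is not on $F$. So no point lies on three of the lines.
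\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-thm}]
Theorem \ref{main} gives one shift, and Lemma \ref{bdl-stick} gives all the larger ones. The last assertion follows from Rao's theorem \cite{rao1}.
\end{proof}

\begin{remark}
The minimal shift cannot be reached in general. A double line of arithmetic genus $-2$ is minimal in its even liaison class, and all minimal curves in a class have the same degree and genus (cf.\ \cite{BBM}, \cite{MDP}). But a stick figure of degree two has genus $0$ or $-1$. The shifts produced by our proof are very large, and we do not know the least one that occurs for a stick figure.
\end{remark}


\section{Specialization to Stick Figures} \label{specialization}

We conclude with the application to Zeuthen's problem. The comparison of resolutions in the proof follows the usual approach to the Lazarsfeld-Rao property \cite{LR}, \cite{BBM}, \cite{MDP}. We have only to arrange that the links performed on the stick figure are among those allowed by Lemma \ref{bdl-stick}.

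\begin{theorem} \label{stable-zeuthen}
Let $C \subset \proj{3}$ be a curve. Then there is a curve $C'$, obtained from $C$ by finitely many basic double links, and a flat family of curves over an irreducible base such that
\begin{itemize}
\item[(a)] all members have the same cohomology and lie in the even liaison class of $C$;
\item[(b)] the family contains $C'$ and a stick figure;
\item[(c)] the general member is smooth and connected.
\end{itemize}
In particular, every even liaison class contains smooth connected curves which specialize, within the class, to a stick figure.
\end{theorem}

\begin{proof}
By Theorem \ref{main} there is a stick figure $S$ in the even liaison class of $C$. By Rao's correspondence (\cite{rao2}; see also \cite{migliore}) there are a vector bundle $\cN$ and exact sequences
\[
0 \rightarrow \cP_D \rightarrow \cN \oplus \cQ_D \rightarrow \cI_D(h_D) \rightarrow 0 \qquad (D = C, S),
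\]
where $\cP_D$ and $\cQ_D$ are direct sums of line bundles. Note that $\rank \cQ_D - \rank \cP_D$ is the same for both curves.

Let $D$ be any curve with such a resolution. By (\ref{bdl}) and a mapping cone, a basic double link by forms of degrees $f$ and $e$ adds a summand $\cO(p)$ to $\cP_D$ and a summand $\cO(p')$ to $\cQ_D$, where
\[
p = h_D - f, \qquad p' = p + e,
\]
and it replaces $h_D$ by $h_D + e$. We say that the link has {\em type} $(p,p')$. For $p < p'$, a link of this type exists as soon as $H^0(\cI_D(h_D - p)) \neq 0$. This condition persists under further basic double links. After a link of type $(p,u)$ it holds with any integer $\leq u$ in place of $p$, because of the form $F$ used in that link. Finally, if $D$ is a stick figure and $p'$ is given, Lemma \ref{bdl-stick} provides, for all $p \ll 0$, a link of type $(p,p')$ whose result is again a stick figure.

Let $\cP_1 = \cP_C \oplus \cP_S$, let $t = \rank \cP_1 + 3$, and let $u$ be larger than all the twists in $\cP_1$. Put
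\[
\cE = \cN \oplus \cQ_C \oplus \cQ_S \oplus \cP_C \oplus \cO(u)^t.
\]
Starting with $S$, we perform one link of type $(p,p')$ for each summand $\cO(p')$ of $\cQ_C \oplus \cO(u)^t$. Each time we take $p$ so negative that the result is a stick figure, and we are free to take it more negative still. Let $\cG$ be the direct sum of the bundles $\cO(p)$ which are used. After adding $\cP_C$ trivially to both terms, the resulting stick figure $S'$ has a resolution
\begin{equation} \label{common}
0 \rightarrow \cP_1 \oplus \cG \rightarrow \cE \rightarrow \cI_{S'}(h) \rightarrow 0.
\end{equation}

To bring the resolution of $C$ to the same shape, we have to add $\cP_S \oplus \cG$ on the left and $\cQ_S \oplus \cP_C \oplus \cO(u)^t$ in the middle. These two bundles have the same rank. Match each summand of $\cP_S$ with a copy of $\cO(u)$, and match the summands of $\cG$ with the remaining ones. If the twists in $\cG$ are sufficiently negative, then $p < p'$ for every matched pair, and $C$ admits the link belonging to a pair which consists of a summand of $\cG$ and a copy of $\cO(u)$. We perform this link first, and then all the others exist. We obtain a curve $C'$ with a resolution of the shape (\ref{common}). The twist $h$ is the same, as one sees from the first Chern classes.

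The maps in $\Hom(\cP_1 \oplus \cG, \cE)$ which drop rank only in codimension at least two form an open subset of a vector space. Their degeneracy loci are curves with a resolution of the shape (\ref{common}). So they form a flat family with constant cohomology, and each of them has the module $H^1_*(\cN)(-h)$. This proves (a) and (b).

For (c) we use the standard Bertini argument (cf.\ \cite{kleiman}). By the choice of $u$ and $t$, a general map embeds $\cP_1$ as a subbundle of $\cE$. Call the quotient bundle $\cE'$. Since $\cE$ does not depend on $\cG$, we may assume that $\cG^\vee \otimes \cE(-1)$ is globally generated. Then the maps $\cG \rightarrow \cE$ induce all first-order jets of maps $\cG \rightarrow \cE'$ at every point of $\proj{3}$. The jets for which the rank drops by at least two have codimension six. Those for which it drops by one, and the two local equations of the degeneracy locus have dependent differentials, have codimension four. Hence the general degeneracy locus is a smooth curve $D$.

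Finally, $h$ can be made as large as we wish by our choice of $\cG$. So we may assume that $H^1(\cI_D) = H^1(\cN(-h)) = 0$, and then $D$ is connected.
\end{proof}

\begin{remark}
It would be interesting to know which even liaison classes of codimension two in $\proj{n}$, $n \geq 4$, contain a generalized stick figure in the sense of \cite{MN}. Our method does not decide this. Lemma \ref{generation} uses the fact that lines in different $Y_k$ are skew, whereas two linear varieties of codimension two in $\proj{n}$ always meet.
\end{remark}


\end{document}
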